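\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Gm}{\Gamma}
\newcommand{\gm}{\gamma}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Minimizers with topological constraints]{Collision Free Minimizers of the Newtonian $N$-Body Problem with purely topological constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that minimizing the action in a free homotopy class, with no symmetry imposed, produces collision free periodic solutions of the planar Newtonian $N$-body problem for every $N\ge4$. Given any three or more masses and one more sufficiently light body, every minimizer is collision free in the class where the light body goes once around the others. For $N\ge5$ and suitable masses the same holds in arbitrarily many pseudo-Anosov classes. Finally, every pure braid is obtained by erasing five strands from a class whose minimizers, for an open set of masses, are all collision free.
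\end{abstract}

\maketitle

\section{Introduction}

In 1896 Poincar\'e \cite{Po} proposed to find periodic solutions of the planar three-body problem by minimizing the action among loops of a given topological type. He had to abandon Newton's law of force to do so, because a Newtonian collision has finite action. For strong forces the method reaches almost every braid \cite{Mo98}.

For the Newtonian potential the known results are mostly negative. Gordon \cite{Go} and Venturelli \cite{Ve} recovered the solutions of Kepler and Lagrange as minimizers, but even their classes also contain minimizers with collisions. In many other classes the minimizers must collide; see \cite{Mo02} and \cite[\S4.1]{Ch}. New solutions came from symmetry constraints \cite{CM,FT}, often combined with topological ones \cite{Chen,FGN,Yu17}, and some of these solutions have pseudo-Anosov braids \cite{KKS}. Moeckel and Montgomery \cite{MM} realized all reduced classes for three nearly equal masses by a dynamical method. Montgomery \cite{Mo26} has since asked again for a variational construction of braids.

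As a model for this difficulty, Yu \cite{Yu15} studied a particle attracted by fixed centers, found topological conditions under which minimizers are collision free, and suggested that braid classes of the $N$-body problem with one small mass might be reached from there. In this paper we obtain such classes, and the solutions are global minimizers of the full $N$-body action.

For positive masses $M_1,\dots,M_N$ and $q\in H^1(\rr/\zz,\cc^N)$ the action is
$$A(q)=\int_0^1\frac12\sum_a M_a|\dot q_a|^2+\sum_{a<b}\frac{M_aM_b}{|q_a-q_b|}\,dt .$$
Other periods are obtained by scaling. A free homotopy class $\beta$ of collision free loops is a conjugacy class of pure braids. Let $\Gm^*(\beta)$ be the set of collision free $H^1$ loops in $\beta$, and $\Gm(\beta)$ the set of $H^1$ loops which are uniform limits of these. It contains all their weak limits.

\begin{dfi}
The class $\beta$ is \textbf{regular} for given masses if $A$ attains its minimum on $\Gm(\beta)$ and every minimizer lies in $\Gm^*(\beta)$.
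\end{dfi}

The minimizers in a regular class are periodic solutions of Newton's equations. Our results are the following.

\begin{thm}\label{t1}
Let $n\ge3$, and let $\beta^\circ$ be the class of loops in which $n$ bodies stay at rest while one more body goes once around all of them. For any positive masses of the first $n$ bodies, $\beta^\circ$ is regular when the last mass is small enough.
\end{thm}

\begin{thm}\label{t2}
For each $n\ge4$ there are masses $m_1,\dots,m_n$ and infinitely many pseudo-Anosov classes on $n+1$ strands, each of which is regular for all positive masses close enough to $(m_1,\dots,m_n,0)$. When $n=4$, the $m_j$ can be taken equal.
\end{thm}

\begin{thm}\label{t3}
For every pure braid $\mathfrak b$ on $p$ strands there is a class on $p+5$ strands which is regular for a non-empty open set of masses, and whose last $p$ strands form the class of $\mathfrak b$.
\end{thm}

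\begin{rem}
None of these solutions is homographic. As far as we know, no regular class was known before for the Newtonian potential. The proofs need at least one light body. They do not decide whether regular classes exist for $N=3$ or for equal masses.
\end{rem}

The idea is to let the action itself choose an $n$-center problem. If the heavy bodies are not linked with each other, they lower the action by moving far apart and staying nearly at rest. They are held together only by the loop of a light body, which acts as an elastic band. The light body then runs at high speed along a polygon, and collisions can be excluded at every corner around which it turns by less than $2\pi$.

There are two main difficulties. In Theorem \ref{t1} the polygon can degenerate to a segment, and the angle at its ends is exactly $2\pi$. In the other two theorems the centers can be braided before they are brought to rest, so we must control infinitely many markings of the plane at once.

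A body shuttling between two others already appears, with collisions, in Schubart's orbit \cite{Sc}. Polygonal limits are familiar from the $n$-center problem at high energy \cite{KK}, and collision chains from second species solutions \cite{BM}. To remove a single binary collision we use the blow-up argument of \cite{FT,Yu15}, together with the following result of Marchal. It is stated in this form in \cite[Theorem 1.3]{Yu15}; see also \cite{FGN,ST}.

\begin{thm}\label{kepler}
Let $\kappa>0$, $|\phi_+-\phi_-|<2\pi$ and $\bar z(t)=(9\kappa/2)^{1/3}|t|^{2/3}e^{i\phi_\pm}$ for $\pm t\ge0$. There is a path $[-1,1]\to\cc\setminus\{0\}$ with the same ends as $\bar z$, along which the argument increases by $\phi_+-\phi_-$, and for which $\int_{-1}^1\frac12|\dot z|^2+\kappa/|z|\,dt$ is smaller than for $\bar z$.
\end{thm}

\section{The limit problem}\label{limit}

Let the masses be $m_1,\dots,m_n$ and $\ep\mu_0,\dots,\ep\mu_p$. We call the first $n$ bodies \emph{centers}. Write $q=\ep^{-1/3}y$ and $y=(c_1,\dots,c_n,x_0,\dots,x_p)$. In these variables the gravitational constant is $\ep$, and $A=\ep^{1/3}A_\ep$, where
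\begin{align*}
A_\ep(y)=\int_0^1\Big[&\frac1{2\ep}\sum_j m_j|\dot c_j|^2+U(c)+\frac12\sum_i\mu_i|\dot x_i|^2\\
&+\ep\sum_{i,j}\frac{\mu_im_j}{|x_i-c_j|}+\ep^2\sum_{i<l}\frac{\mu_i\mu_l}{|x_i-x_l|}\Big]dt,\qquad U(c)=\sum_{j<l}\frac{m_jm_l}{|c_j-c_l|}.
\end{align*}
All our classes $\beta$ will have two properties. They contain loops with constant $c$, and the graph joining two bodies when their winding number is not zero is connected. For constant $c$ put
$$A_0(y)=U(c)+\frac12\sum_i\mu_i\int_0^1|\dot x_i|^2dt,$$
and let $a_0(\beta)$ be the infimum of $A_0$ over the loops of $\Gm^*(\beta)$ with constant $c$.

\begin{dfi}
A loop $y\in\Gm(\beta)$ is \textbf{taut} if $c$ is constant and $A_0(y)\le a_0(\beta)$.
\end{dfi}

The centers of a taut loop are distinct, since $U(c)$ is finite.

\begin{lm}\label{compact}
The functional $A_\ep$ attains its minimum on $\Gm(\beta)$. Let $y^\nu$ be minimizers for parameters $(\ep^\nu,m^\nu,\mu^\nu)\to(0,m,\mu)$. After translations, a subsequence converges uniformly to a taut loop.
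\end{lm}

\begin{proof}
A bound on $A_\ep$ bounds each $\|\dot y_a\|_{L^2}$. If the winding number of $a,b$ is not zero, then $0$ lies in the convex hull of the image of $y_a-y_b$, and this passes to uniform limits. Thus the sublevel sets are bounded in $H^1$ modulo translations, and weak lower semicontinuity gives a minimizer.

Comparison with a fixed collision free loop with constant $c$ gives $\limsup A_{\ep^\nu}(y^\nu)\le a_0(\beta)$. Hence $y^\nu$ is bounded in $H^1$ modulo translations and $\|\dot c^\nu\|_{L^2}\to0$. By lower semicontinuity each weak limit is taut.
\end{proof}

An \emph{encounter} of a taut loop is a time $t_0$ and a pair $a,b$ with $y_a(t_0)=y_b(t_0)$. It is \emph{simple} if no third body is at that point at time $t_0$, and $y_a-y_b$ has constant non-zero velocity on each side of $t_0$. Its \emph{window} is a fixed short interval $I=[t_0-\delta,t_0+\delta]$. For $y'\in\Gm^*(\beta)$, the \emph{angle} of $y'$ at the encounter is the increment of $\arg(y'_a-y'_b)$ over $I$.

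\begin{dfi}
A simple encounter is \textbf{mild} if the upper limit of the absolute value of the angle, as $y'\in\Gm^*(\beta)$ tends uniformly to $y$, is less than $2\pi$.
\end{dfi}

When computing angles we may assume that the centers of $y'$ rest exactly at $c$. Indeed, we can apply time dependent homeomorphisms close to the identity, which are translations near the centers and the identity away from them.

We also need the following fact. Let $(c,x)$ and $(c',x')$ be loops of $\Gm^*(\beta)$ with constant centers. Then there is an orientation preserving homeomorphism $\varphi$ of $\cc$, with $\varphi(c_j)=c'_j$, such that $x'$ is homotopic to $\varphi\circ x$ through collision free loops with centers fixed at $c'$. To obtain it, take a path of configurations which conjugates the two loops, and extend the motion of the centers along this path to an isotopy of the plane. The claim follows because the fundamental group of a fiber of the map $y\mapsto c$ injects into the pure braid group. We call $\varphi$ a \emph{marking} of $(c',x')$.

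\section{Asymptotic analysis of an encounter}\label{local}

Let minimizers $y^\nu$ converge to a taut loop $y$ with a simple encounter of $a,b$. We work in its window with $\nu$ large, and omit $\nu$ from the notation. Let $z=y_a-y_b$ and $r=|z|$, and let $Q$ be the center of mass of the pair. We take $\delta$ so small that the other bodies stay at distance more than $10\max_Ir$ from $Q$.

With $Q$ and the other bodies held fixed, the action on $I$ is, up to an additive constant and a positive factor,
$$\int_I\frac12|\dot z|^2+\frac\kappa{|z|}+P(t,z)\,dt,\qquad\kappa=\ep(M_a+M_b),\quad P(t,0)=0.$$
Here $f=\nabla_zP$ is the difference of the accelerations which the other bodies give to $a$ and $b$, so $|f|\le C\ep r$. Put
$$E=\frac12|\dot z|^2-\frac\kappa r,\qquad J=z\times\dot z,$$
and let $v>0$ be the incoming relative speed in the taut loop.

\begin{lm}\label{structure}
Where $z\ne0$ we have $\ddot z=-\kappa z/r^3+f$ and $E=v^2/2+o(1)$, uniformly on $I$. The function $z$ vanishes at most once. If $z(t_*)=0$, then $r$ is monotone on each side of $t_*$, $r\ge v|t-t_*|/2$, and $J\to0$ as $t\to t_*$.
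\end{lm}

\begin{proof}
Small variations of $z$ supported away from its zeros stay in $\Gm(\beta)$, and so do reparametrizations of $z$ inside $I$, since both can be applied to approximating loops. The first kind gives the equation. The second gives $\dot E=\langle f,\dot z\rangle$ in the sense of distributions on all of $I$, so $E$ varies by $O(\ep)$. Near the left end of $I$ we have $\ddot z=O(\ep)$, so the convergence is $C^1$ there. Hence $E=v^2/2+o(1)$.

It follows that $(r^2)''=4E+2\kappa/r+O(\ep)\ge v^2$ where $z\ne0$. The zero set of $z$ has measure zero. Two zeros would therefore give an interval on which $r^2$ is positive and convex and at whose ends it vanishes, which is impossible. The same inequality gives the claims about $r$.

Finally, $\dot J=z\times f$ is bounded, so $J$ has one-sided limits at $t_*$. They vanish because $J^2/r^2\le|\dot z|^2$ is integrable while $r^2\le C|t-t_*|$.
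\end{proof}

Small variations of $Q$ are also allowed, so $Q$ satisfies its Newton equation throughout $I$.

Suppose that $z(t_*)=0$. Then $|J|\le C\ep|t-t_*|r^2$. Thus $\arg z$ has one-sided limits at $t_*$, and varies by $O(\ep)$ on each side. Take loops of $\Gm^*(\beta)$ converging to the minimizer, and suppose that their angles converge. Subtract from this limit the increments of $\arg z$ on the two sides of $t_*$. We call the result $\Theta$ the \emph{collision angle}.

\begin{lm}\label{angle}
We have $|\Theta|\ge2\pi$.
\end{lm}

\begin{proof}
Let $t_*=0$, and choose the limits $\phi_\pm$ of $\arg z$ so that $\phi_+-\phi_-=\Theta$. The identity $\dot r^2=2\kappa/r+2E-J^2/r^2$ gives $r\dot r^2\to2\kappa$. Hence $z_\lambda(t)=\lambda^{-2/3}z(\lambda t)$ and its derivative converge pointwise to $\bar z$ and its derivative as $\lambda\to0$. Moreover $|\dot z_\lambda|^2+1/|z_\lambda|\le C|t|^{-2/3}$ on $[-1,1]$, so the Kepler actions converge.

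If $|\Theta|<2\pi$, take the path of Theorem \ref{kepler} and add a small affine function to match the ends of $z_\lambda$. Scale it back and substitute it for $z$ on $[-\lambda,\lambda]$. The Kepler part of the action drops by at least a constant times $\lambda^{1/3}$, while the integral of $P$ changes by $O(\lambda)$.

The new path, with its ends slightly adjusted, can also be substituted on $I$ in the approximating loops. This preserves their angle and hence their class. So the new loop lies in $\Gm(\beta)$, contradicting minimality.
\end{proof}

\begin{prop}\label{criterion}
For large $\nu$, the pair of a mild encounter does not collide in its window. If every taut loop has finitely many encounters, all of them mild, then $\beta$ is regular for all parameters close to $(0,m,\mu)$ with $\ep>0$.
\end{prop}

\begin{proof}
At a mild encounter a collision would have $|\Theta|<2\pi$ for large $\nu$, contradicting Lemma \ref{angle}. Away from the encounters, collisions are excluded by uniform convergence. The second statement now follows from Lemma \ref{compact} by contradiction.
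\end{proof}

\section{Proof of Theorem \ref{t1}}

Here $p=0$, $\mu_0=1$ and $x=x_0$, and we take the light body to go counterclockwise. Let minimizers converge to a taut loop as $\ep\to0$. It suffices to show that they are eventually collision free.

Let $K$ be the convex hull of the centers of the taut loop and $v$ its perimeter, a segment being counted twice. Convex curves around $K$ show that $a_0(\beta^\circ)\le U(c)+v^2/2$, so $\int|\dot x|^2\le v^2$. On the other hand the convex hull of $x$ contains $K$. A closed curve is at least as long as the boundary of its convex hull, with equality only if it runs once along that boundary. Hence $x$ runs once along $\partial K$ with speed $v$, and all encounters are simple.

Suppose first that $K$ has interior points. Then $x$ runs counterclockwise. Otherwise the winding numbers would force all the centers to lie on $\partial K$. Number them counterclockwise, and let $a_j$ be the generator of the fundamental group dual to an outward ray from $c_j$. A loop close to $x$ with all winding numbers $1$ would have the word $a_n\cdots a_1$. For $n\ge3$ this is not conjugate to $a_1\cdots a_n$.

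Since the winding numbers are $1$, the angle at $c_j\in\partial K$ tends to $2\pi$ minus the interior angle of $K$ at $c_j$. So the encounters are mild, and Proposition \ref{criterion} applies.

Now suppose that $K$ is a segment, say $c_1<\dots<c_n$ are real, $x(0)=c_1$ and $x(\frac12)=c_n$. Use downward rays to define the $a_j$. A loop close to $x$ has a word
$$a_1^{e_1}a_2^{e_2}\cdots a_n^{e_n}a_{n-1}^{e'_{n-1}}\cdots a_2^{e'_2},$$
which is conjugate to $a_1\cdots a_n$ only if all $e_j=1$ and all $e'_j=0$. Thus the angles tend to $\pi$ at the inner centers, where there is consequently no collision, and to $2\pi$ at $c_1$ and $c_n$. To treat the two ends we magnify the transverse motion.

From now on $y=(c,x)$ is the minimizer, moved slightly so that $c_1(0)$ and $c_n(0)$ are real. Let
$$Y=\max_{t,a,b}|\im(y_a-y_b)|.$$
Then $Y\to0$. Also $Y>0$, since otherwise $x$ would collide with an inner center. Such a center exists because $n\ge3$.

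\begin{lm}\label{transverse}
Along a subsequence, $\im x/Y$ converges uniformly to a continuous piecewise linear function $u\not\equiv0$. It satisfies $u(0)=u(\frac12)=u(1)=0$, and it is convex on $[0,\frac12]$ and concave on $[\frac12,1]$. Away from the encounter times, $\im(x-c_1)/Y\to u$ in $C^1$.
\end{lm}

\begin{proof}
On compact intervals without encounter times, the imaginary parts of all accelerations are $O(\ep Y)$. So the imaginary parts of all relative velocities are $O(Y)$ there.

\emph{The centers.} Let $\chi_j(t)$ be a cutoff function supported in the windows of $c_j$ and equal to $1$ near the encounter times. Set
$$Q_j=c_j+\chi_j\frac{\ep}{m_j+\ep}(x-c_j).$$
Where $\chi_j=1$ this is the center of mass of the pair. Therefore $\im\ddot Q_j=O(\ep Y)$ at all times, and periodicity gives $\im\dot Q_j=O(\ep Y)$. Along a subsequence $\im c_j/Y$ tends to a constant $u_j$, with $u_1=u_n=0$. Between encounter times this convergence is locally $C^1$, and $\im x/Y$ converges locally in $C^1$ to a linear function $u$.

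In a window of $c_j$ write $z=x-c_j=\xi+i\eta$. We have $|\im f|\le C\ep Y$, so
\begin{equation}\label{Jdot}
|\dot J|\le C\ep Yr,\qquad|J|\le CY.
\end{equation}
The Runge--Lenz vector $\Lambda=-iJ\dot z-\kappa z/r$ satisfies
\begin{equation}\label{RL}
\dot\Lambda=-i\dot J\dot z-iJf,\qquad\re\Lambda=J\dot\eta-\frac{\kappa\xi}r,\qquad\im\Lambda=-J\dot\xi-\frac{\kappa\eta}r .
\end{equation}
Note that $\kappa$ is comparable to $\ep$. Subscripts $\pm$ will denote values at the ends of the window.

\emph{An inner center.} Consider the outward passage. We have $|\dot\Lambda|\le C\ep r^2|\dot z|$ with $C$ independent of $\delta$. So for small $\delta$, $\Lambda$ varies by at most $\kappa/2$. The ratio $\xi/r$ goes from $-1+o(1)$ to $1+o(1)$. Comparing the values of $\re\Lambda$ at the two ends gives
$$\kappa\le J_-(\dot\eta_+-\dot\eta_-)\le3\kappa.$$
Since $\dot\eta_\pm=O(Y)$, we get $|J_-|\ge\ep/(CY)$, and \eqref{Jdot} gives $J=J_-(1+O(Y^2))$ on the window. The angle is close to $+\pi$, so $J>0$. Hence $\dot\eta_+>\dot\eta_-$.

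At intermediate times $J\dot\eta-J_-\dot\eta_-=O(\kappa)$, so $\dot\eta=O(Y)$. Thus the convergence is uniform in the window, and $u$ is continuous and convex there. Also $J/Y\to v(u_j-u(t_0))$, so $u(t_0)\le u_j$. On the return passage the same argument shows that $u$ is concave and that $u\ge u_j$ at the encounter time.

\emph{An end center.} If there is a collision in the window, then \eqref{Jdot} and Lemma \ref{structure} give
\begin{equation}\label{radial}
\Big|\frac d{dt}\arg z\Big|=\frac{|J|}{r^2}\le C\ep Y,
\end{equation}
and so $|\eta|\le CYr$. If there is none, then $\im\Lambda$ varies by $O(\ep Y)$, by \eqref{Jdot} and \eqref{RL}. Since $|\dot\xi_+-\dot\xi_-|\to2v$, comparing the two ends gives $J=O(\ep Y)$, and then $\im\Lambda=O(\ep Y)$. Therefore $|\eta|\le CYr(1+|\dot z|)\le CY\sqrt r$. In both cases the convergence is uniform and $u$ vanishes at the encounter time.

If $u\equiv0$, the inequalities at the inner centers would give $u_j=0$ for all $j$. This contradicts the definition of $Y$.
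\end{proof}

Suppose that $x$ collides with $c_1$; the case of $c_n$ is symmetric. Between this collision and the same collision one period later, $\arg(x-c_1)$ stays close to $0$. By \eqref{radial} and Lemma \ref{transverse} its increment is
$$-\frac Yv\big(u'(0^+)+u'(1^-)+o(1)\big).$$
Both derivatives are at most $0$, and they do not both vanish because $u\not\equiv0$. So the increment is small and positive. The winding number is $1$, so the collision angle equals $2\pi$ minus this increment. This contradicts Lemma \ref{angle} and proves Theorem \ref{t1}. \qed

\section{Polygonal loops}\label{polygons}

Let $n\ge4$, let the $c_j$ be the vertices of a strictly convex polygon, and let $X=\cc\setminus\{c_1,\dots,c_n\}$. From each $c_j$ draw a ray inside its open cone of outer normals. These rays are disjoint. Let $a_j$ be the dual generators of $\pi_1(X)$.

A \emph{walk} $\tau$ is a periodic sequence of labels $j_l$ in which any three consecutive labels are different. It defines a closed polygon of length $L_\tau(c)$, which we parametrize with constant speed as a loop $\gm$ of period $1$. Round each corner on its outer side, so that the ray is crossed. This gives a class $[\tau]$ in $X$ with the cyclically reduced word $\prod a_{j_l}^{\pm1}$. The angle at each corner has absolute value in $(\pi,2\pi)$.

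Give the universal cover $\tilde X$ its flat path metric $d$. Its completion is simply connected and has only infinite cone angles, so it is a CAT(0) space \cite[Chapters II.4, II.5]{BH}. The lifts $\tilde\gm$ are geodesics in it, since their angles exceed $\pi$.

\begin{lm}\label{length}
Let $x\in H^1$ be a uniform limit of loops $x^\nu$ in $X$ of class $[\tau]$. Then $\int|\dot x|^2\ge L_\tau^2$. If equality holds, then $x$ is a time shift of $\gm$. Moreover, lifting any homotopies from the rounded polygon to $x^\nu$, we have
$$\sup_t d\big(\tilde x^\nu(t),\tilde\gm(t+s^\nu)\big)\to0$$
for some $s^\nu\in\rr$. In particular the angles of $x^\nu$ tend to those of the polygon.
\end{lm}

\begin{proof}
The lifted polygon crosses a sequence of lifted rays $R_l$, each of which separates the earlier ones from the later ones. So the first times $t^\nu_l$ at which $\tilde x^\nu$ meets $R_l$ increase with $l$, and they increase by $1$ over a period of the walk. After subtracting integers depending only on $\nu$ and taking a subsequence, $t_l^\nu\to t_l$. The point $x(t_l)$ lies on the closed ray from $c_{j_l}$. If $e_l$ is the unit vector from $c_{j_l}$ to $c_{j_{l+1}}$, then
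$$\int_0^1|\dot x|\ge\sum_l\langle x(t_{l+1})-x(t_l),e_l\rangle=L_\tau+\sum_l\langle x(t_l)-c_{j_l},e_{l-1}-e_l\rangle .$$
Each term of the last sum is positive unless $x(t_l)=c_{j_l}$. With the Cauchy--Schwarz inequality this proves the first two claims.

In the case of equality, $x^\nu$ passes once along the $l$-th side between $t_l^\nu$ and $t_{l+1}^\nu$, and can wind only near its two ends. Its lift joins $R_l$ to $R_{l+1}$, and $a_{j_l}^ea_{j_{l+1}}^{e'}=1$ only if $e=e'=0$. So the passage takes place on the same sheet as that of $\tilde\gm$.
\end{proof}

We next construct walks which determine both the position of the centers and the marking. The letter $S$ will denote a set of three labels, $P_S(c)$ the perimeter of the corresponding triangle, and $\Delta_S$ the class of a convex curve closely surrounding it.

\begin{dfi}
Masses $m_j$ at the vertices $c_j^*$ of a strictly convex polygon are \textbf{supported} if there are numbers $\omega_S>0$ such that
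$$w_{jl}:=\frac{m_jm_l}{|c_j^*-c_l^*|^2}=\sum_{S\ni j,l}\omega_S\qquad\text{for all }j\ne l.$$
\end{dfi}

Fix supported masses, and put $U^*=U(c^*)$ and
$$W(c)=\sum_S\omega_SP_S(c)=\sum_{j<l}w_{jl}|c_j-c_l|,\qquad G=U+\frac{W^2}{2U^*}.$$
We have $W(c^*)=U^*$. As a function of independent positive distances, $G$ is proper, has positive definite Hessian, and is critical at the distances of $c^*$. So $c^*$ is its only minimum up to isometry. This minimum is non-degenerate modulo isometries, because the distances determine a non-collinear configuration to first order.

A \emph{schedule} is a partition of $\rr/\zz$ into finitely many intervals labelled by triangles, in which those labelled $S$ have total length $\omega_SP_S(c^*)/U^*$. For large $k$ define a walk $\tau_k$ as follows. For each interval $H$ in turn, with label $S$, take a block of $kU^*|H|/P_S(c^*)+O(1)$ counterclockwise laps around $S$. Join consecutive blocks by paths of bounded length without backtracking, which is possible since $n\ge4$.

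In total $\tau_k$ makes $k\omega_S+O(1)$ laps around $S$, and its winding numbers about the centers are positive. As $k\to\infty$ and $c\to c^*$, the time intervals occupied by the blocks converge to those of the schedule.

The next lemma is an elementary form of the continuity of intersection numbers \cite{Bo}. What matters is that $C$ does not depend on $\alpha$.

\begin{lm}\label{crossing}
There is a $C$ such that the following holds for large $k$. Let $\alpha\subset X$ be a properly embedded line with both ends at infinity. Then every loop of class $[\tau_k]$ meets $\alpha$ at least $\sum2(k\omega_S-C)$ times, where the sum is over those $S$ for which $\Delta_S$ cannot be homotoped off $\alpha$.
\end{lm}

\begin{proof}
Give $X$ a hyperbolic metric with funnel ends. Let $\sigma_S$ and $g_k$ be the closed geodesics in the classes $\Delta_S$ and $[\tau_k]$. If the sum is not empty, we can replace $\alpha$ by a geodesic in its proper homotopy class, and it suffices to count its crossings with $g_k$.

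Reduced words are uniform quasi-geodesics. So, given $\rho>0$, each block yields a segment of $g_k$ which follows $\sigma_S$ within distance $\rho$ for all but a bounded number of its laps. Different blocks yield disjoint parameter intervals. Given $\vartheta>0$, take $\rho$ small. Then each crossing of $\alpha$ with $\sigma_S$ at an angle at least $\vartheta$ produces $k\omega_S-C(\vartheta)$ crossings with $g_k$, and these are all different.

Each $\sigma_S$ crosses some $\sigma_{S'}$, for instance when $S$ and $S'$ share two labels. Fix $B>2\sum\omega_S/\min\omega_S$. Choose $\vartheta$ so small that a geodesic meeting $\sigma_S$ at an angle less than $\vartheta$ follows it long enough to cross $\sigma_{S'}$ at least $B$ times at angles at least $\vartheta$.

If $\alpha$ has such a small angle with some $\sigma_S$, it crosses $g_k$ at least $B(k\omega_{S'}-C)$ times, which is more than required. Otherwise we use the fact that $\alpha$ separates the plane, so that it crosses at least twice each $\sigma_S$ which it meets.
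\end{proof}

Let $\tau^0=\tau_k$, and let $\tau^1,\dots,\tau^p$ be walks independent of $k$. Put
$$\mu_0=\frac1{k^2U^*},\qquad\mu_1=\dots=\mu_p=\frac1k,\qquad F_k=U+\frac12\sum_i\mu_iL_{\tau^i}^2 .$$
Near $c^*$ we have $F_k\to G$ in $C^2$. So in a fixed neighborhood of $c^*$, $F_k$ has a unique minimum $c^k$ up to rigid motions, and $c^k\to c^*$. Let $\gm_i$ be the polygon of $\tau^i$ with centers $c^k$.

\begin{prop}\label{rigid}
Let $k$ be large. Suppose that $\beta$ contains \emph{reference loops}, with centers fixed at $c^k$ and $x_i$ of class $[\tau^i]$, which converge in $H^1$ to a loop whose $x_i$ are time shifts of the $\gm_i$. Then every taut loop satisfies, after a rigid motion,
$$c=c^k,\qquad x_i(t)=\gm_i(t+s_i).$$
The markings of the nearby loops of $\Gm^*(\beta)$, relative to a reference loop, are isotopic to the identity.
\end{prop}

\begin{proof}
Let $y=(c,x)$ be taut. Then
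\begin{equation}\label{upper}
A_0(y)\le F_k(c^k)\le G(c^*)+o(1)\qquad(k\to\infty).
\end{equation}
Let $y'\in\Gm^*(\beta)$ have centers $c$ and marking $\varphi$, and lie within $\rho/4$ of $y$. We can deform $x_0'$, without crossing a center, so that it agrees with $x_0$ outside the discs of radius $\rho$ about the centers. So for a straight line $\ell$ missing these discs, Lemma \ref{crossing} applied to $\varphi^{-1}(\ell)$ bounds from below the number of times $x_0$ meets $\ell$.

Normalize the measure on lines so that those meeting a convex set have measure equal to its perimeter. Let $\lambda_S$ be the measure of the lines off which $\varphi(\Delta_S)$ cannot be homotoped. Crofton's formula gives
\begin{equation}\label{crofton}
\int_0^1|\dot x_0|\ge\sum_S(k\omega_S-C)(\lambda_S-2\pi n\rho).
\end{equation}
The curve $\varphi(\Delta_S)$ winds around the three centers of $S$, so $\lambda_S\ge P_S(c)$. Letting $\rho\to0$ we obtain $A_0(y)\ge(1-O(1/k))G(c)$. By \eqref{upper}, for large $k$ the configuration $c$ is as close as we wish to $c^*$ or to its mirror image, up to a rigid motion.

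Let $S$ consist of three consecutive vertices. The lines separating them from the other centers have measure bounded below. If the simple curve $\varphi(\Delta_S)$ can be moved off one of these lines, it is isotopic to the convex curve around $S$. If not, $\lambda_S$ exceeds $P_S(c)$ by a fixed amount, and for small $\rho$ and large $k$ the inequality \eqref{crofton} contradicts \eqref{upper}. Thus $\varphi$ sends the convex curve around each consecutive triple to the corresponding convex curve.

The discs bounded by two successive such curves intersect in a neighborhood of a side of the polygon. So $\varphi$ also sends each side to the corresponding side, up to isotopy. By the Alexander method \cite[\S2.3]{FM} we may assume that it maps one polygon onto the other. Since $\varphi$ preserves orientation, the mirror image is excluded. Moreover $\varphi$ is isotopic to the identity, once we identify nearby configurations in the obvious way.

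Hence $x'_i$ has class $[\tau^i]$ for all $y'$ close to $y$. Lemma \ref{length} gives $A_0(y)\ge F_k(c)\ge F_k(c^k)$. By \eqref{upper} equality holds throughout, and the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{t2}}

\begin{lm}\label{support}
Supported masses exist for every $n\ge4$. For $n=4$ they can be taken equal.
\end{lm}

\begin{proof}
Put unit masses at $\pm1$ and $\pm ih$, where $h=\sqrt2-1$, so that $(1+h^2)^2=8h^2$. Give weight $1/8$ to the two triangles containing the long diagonal, and $1/(8h^2)$ to the other two. The diagonals then have the required weights, and each side has weight $\frac18+\frac1{8h^2}=\frac1{1+h^2}$.

For $n>4$, attach a long half-ellipse to one side of this rhombus, tangent to the two adjacent sides. Place $n-4$ new centers of small mass $\varrho$ on it, near its far end. All the centers are in strictly convex position, and each new one is almost equally far from the four old ones.

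Give weight $\varrho^3$ to each triangle with three new vertices. Share what remains of the weight of an edge between two new vertices equally among the four triangles which it forms with old vertices. These weights are positive and $O(\varrho^2)$. For a fixed new vertex, the remaining weights $d_1,\dots,d_4$ of its edges to the old vertices are of order $\varrho$, with ratios close to $1$. They are exactly used up by giving its triangle with $j,l$ the positive weight
$$\tfrac12(d_j+d_l)-\tfrac16(d_1+d_2+d_3+d_4).$$
This adds to the old edges weights of the form $t_j+t_l$, with $t_j=O(\varrho)$. Vectors of this form make up the span of the four old triangles. So we can compensate by changing the weights of these triangles by $O(\varrho)$, and they remain positive.
\end{proof}

Take these masses, $p=0$ and any schedule. By changing the numbers of laps by bounded amounts, we make the winding numbers of $\tau_k$ about the centers pairwise different. Let $\beta_k$ be the class in which the centers rest at $c^k$ and the light body has class $[\tau_k]$.

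For large $k$, Proposition \ref{rigid} and Lemma \ref{length} show that each taut loop has finitely many encounters, all mild. By Proposition \ref{criterion}, $\beta_k$ is regular for all positive masses near $(m_1,\dots,m_n,0)$. The winding numbers tend to infinity, so there are infinitely many different $\beta_k$.

A simple closed curve in $X$ which is neither trivial nor peripheral encloses between $2$ and $n-1$ centers. A loop inside it has a zero winding number, and a loop outside it has two equal winding numbers. So every loop of class $[\tau_k]$ meets every such curve. By Kra's theorem \cite{Kr}, \cite[Theorem 14.6]{FM}, pushing a point along a loop with this property gives a pseudo-Anosov mapping class. This proves Theorem \ref{t2}. \qed

\section{Proof of Theorem \ref{t3}}

We use four centers and the light body $x_0$ which holds them in place. The bodies $x_1,\dots,x_p$ will travel as a short convoy and overtake each other according to $\mathfrak b$.

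For small $h>0$ let
$$\mathsf A=-1,\qquad\mathsf B=1,\qquad\mathsf C=-ih,\qquad\mathsf D=i .$$
Put $a=(1+h^2)/(1+h)^2<1$, and let $w>0$ solve $w=\frac18+aw^2$. The masses $1,1,w(1+h^2),2w$ at these points are supported. Indeed, the four sides have weight $w$ and the diagonals have weights $\frac14$ and $2aw^2$, so we can take
$$\omega_{\mathsf{ABC}}=\omega_{\mathsf{ABD}}=\tfrac18,\qquad\omega_{\mathsf{ACD}}=\omega_{\mathsf{BCD}}=aw^2 .$$

\begin{lm}\label{convoy}
For small $h$ there are walks $\tau^1,\dots,\tau^p$, and time origins on their polygons, with the following properties.
\begin{enumerate}
\item The $p$ bodies never meet and they describe $\mathfrak b$.
\item No two of them are at centers at the same time. Each crosses $\mathsf{AB}$, while moving on $\mathsf{DC}$, at a time when none is at a center.
\item The winding numbers of each $[\tau^i]$ about $\mathsf A$ and $\mathsf B$ are non-zero and have opposite signs.
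\end{enumerate}
\end{lm}

\begin{proof}
Consider the closed walk
$$\Omega=\mathsf{D\,A\,B\,D\,C\,A\,D\,B\,A\,D\,C\,B}.$$
Its second half is the mirror image of its first half, so the total rotation of its tangent is zero. Its winding numbers about $\mathsf A$ and $\mathsf B$ are $-1$ and $1$. Either of the steps $\mathsf{AB}$ and $\mathsf{BA}$ can be replaced by a detour through $\mathsf C$, without backtracking and without changing these two numbers. The first detour lies to the right of the direction of travel and the second to the left. Each adds the length $D=2\sqrt{1+h^2}-2=O(h^2)$.

Let the bodies run repeatedly along $\Omega$ with the same speed, starting with different lags in $(0,D)$. In each lap we let one body take one detour. Its lag increases by $D$, and the bodies which overtake it do so on a side of our choice. At the start and the end of a detour the lags are different, since they are different modulo $D$. So the bodies never meet.

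To exchange two neighbors, first delay the bodies behind them, rearmost first, until there is a gap longer than $D$ behind the pair. Then delay the front one of the pair until it has just been overtaken. This gives a standard braid generator with either sign, so we can spell out $\mathfrak b$. As $\mathfrak b$ is pure, the final order is the initial one. Further delays, rearmost first, make the numbers of detours equal and positive without any overtaking.

All the bodies now travel the same total length. The number of laps depends only on $\mathfrak b$, so the convoy has length $O(h^2)$. This gives (2), because the diagonals cross at distance $h$ from $\mathsf C$. Property (3) is clear.

In the coordinates given by the lag and the sideways displacement, the bodies describe $\mathfrak b$. Round the corners of $\Omega$ and shrink these coordinates. Up to translation and scale, this deforms the actual motion into that braid multiplied by the unit tangent of $\Omega$. The tangent has degree zero, so (1) follows.
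\end{proof}

Choose the schedule as follows. Around each time at which a body of the convoy visits a center, use the triangle which omits that center. Around the crossing times in (2), use $\mathsf{ABD}$. These intervals can be taken short, and the remaining time can be distributed so that each triangle has the required total.

Define $\tau_k$, $\mu_i$, $c^k$ and $\gm_i$ as in Section \ref{polygons}. For $s=(s_1,\dots,s_p)$ let $y_s$ be the motion
$$c=c^k,\qquad x_0(t)=\gm_0(t),\qquad x_i(t)=\gm_i(t+s_i).$$
For $k$ large and $s$ in a neighborhood of $0$ independent of $k$, the convoy is still collision free and describes $\mathfrak b$, and no two light bodies visit the same center simultaneously. Since $x_0$ is faster than the others, there are finitely many encounters and all are simple. An encounter of $x_0$ with $x_i$ is either \emph{parallel}, on a common edge, or \emph{transverse}, at the crossing of the diagonals.

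The values of $s_i$ which give a transverse encounter form a discrete set. By the choice of the schedule it is $O(1/k)$-dense near $0$. Choose consecutive such values $s_i^-<s_i^+$, both $O(1/k)$.

For $s$ in the open box $\prod(s_i^-,s_i^+)$, round the corners of $y_s$ and resolve each parallel encounter by a small sideways displacement with angle $+\pi$. As $s$ varies, the parallel encounters move continuously and never reach a center. So all the resulting loops lie in one class $\beta$. Its last $p$ strands form $\mathfrak b$, and it has the two properties required in Section \ref{limit}. We take these loops as reference loops.

\begin{lm}\label{phase}
Up to rigid motions and time shifts, every taut loop of $\beta$ is some $y_s$ with $s_i^-\le s_i\le s_i^+$. All its encounters are mild.
\end{lm}

\begin{proof}
Let $y^\nu\in\Gm^*(\beta)$ converge to a taut loop. By Proposition \ref{rigid}, $y^\nu$ is joined to a fixed reference loop by a homotopy which keeps the centers at $c^k$. We use this homotopy to carry along lifts to $\tilde X$. Lemma \ref{length} gives real phases $s_i^\nu$, and after time shifts we may assume $s_0^\nu=0$.

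Fix $i\ge1$ and lifts $\tilde x_0,\tilde x_i$, and identify $\tilde X$ with $\rr^2$. The map
$$(t,t')\mapsto\tilde x_0(t)-\tilde x_i(t')$$
has no zeros on the diagonal. Its zeros stay in a compact set during the homotopy. Otherwise proper discontinuity of the deck group would give a non-trivial relation $g_0^e=g_i^{e'}$ between the deck transformations of the two lifts. This is impossible by Lemma \ref{convoy}(3), since all the winding numbers of $\tau_k$ are positive. So the degree of this map on the half-plane $t'>t$, a Nielsen coincidence index, is the same for $y^\nu$ and for the reference loop.

Take the lifts of the polygons which cross at the transverse encounter belonging to $s_i^+$, say $\tilde\gm_0(t_0)=\tilde\gm_i(t_0+s_i^+)$. The distance $d(\tilde\gm_0(t),\tilde\gm_i(t'))$ is a convex function of $(t,t')$ with an isolated zero. So it is bounded below outside any neighborhood of that zero.

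For loops close to the polygons with phase $s_i$, the zeros of our map therefore lie near $(t_0,t_0+s_i^+-s_i)$, and their total degree is $\pm1$. The index is thus $\pm1$ if $s_i<s_i^+$, as for the reference loop, and $0$ if $s_i>s_i^+$. Hence $\limsup s_i^\nu\le s_i^+$. Similarly $\liminf s_i^\nu\ge s_i^-$, and the first claim follows.

The encounters with centers are mild by Lemma \ref{length}. Consider an encounter of $x_0$ and $x_i$ in $y_s$, and the lifts which meet there. The convex function $d(\tilde\gm_0(t),\tilde\gm_i(t+s_i))$ vanishes at no other time.

Choose a reference loop $y'$ very close to $y_s$. Its angle at the encounter is close to $\pm\pi$. Outside the window we can deform the two lifts for $y^\nu$ into those for $y'$ without creating zeros on the diagonal. So the difference of the two indices is, up to sign and $o(1)$, the difference of the two angles divided by $2\pi$. The indices are equal. Hence the absolute value of the angle of $y^\nu$ tends to $\pi$.
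\end{proof}

By Lemma \ref{phase} and Proposition \ref{criterion}, $\beta$ is regular for all $(\ep,m',\mu')$ near $(0,m,\mu)$ with $\ep>0$. The corresponding masses form a non-empty open set. This proves Theorem \ref{t3}. \qed

\end{document}
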